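# Bass martingales with general reference kernels: sharp moment conditions and linear convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marini proved that $q_x$-Bass martingales exist, and arise as accumulation points of a martingale Sinkhorn algorithm, for compactly supported irreducible marginals with an interior support condition and a continuous kernel. We prove existence for all irreducible marginals and all absolutely continuous Borel kernels under one integrability condition. In dimension $d\ge2$ the resulting moment exponents are optimal. In particular, a classical Gaussian Bass martingale can fail to exist for an irreducible pair with finite first moments, and $|y|\sqrt{\log|y|}$ is the exact moment threshold. We also extend the convergence theorem to unbounded marginals, and prove a linear rate for compact marginals in every dimension.

## 1. Introduction

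Let $\mathcal P_p$ denote the probability measures on $\mathbb R^d$ with finite $p$-th moment, or with compact support if $p=\infty$. Write $p'$ for the conjugate exponent. Let $\mu,\nu\in\mathcal P_1$, with $\nu$ not a Dirac mass. The pair is *irreducible* if, whenever $\mu(A)\nu(B)>0$, some martingale coupling of $\mu$ and $\nu$ charges $A\times B$.

Let $q_x(dz)=f_x(z)\,dz$ be a Borel probability kernel, and let $(X,Z)\sim\mu(dx)q_x(dz)$. A *Bass pair* consists of a Borel map $a$ and a proper lower semicontinuous (l.s.c.) convex function $\psi$ such that
$$Y=\nabla\psi^*(a(X)+Z)\ \text{ exists a.s.},\qquad Y\sim\nu,\qquad E[Y\mid X]=X .$$
The law of $(X,Y)$ is then a *$q_x$-Bass martingale*, or a *$q$-Bass martingale* if $q_x\equiv q$. Marini [1] also requires $\psi^*(a(x)+\cdot)\in L^1(q_x)$. This holds in our positive results and is not used in our negative ones.

### Previous results

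All the following results concern irreducible pairs.

- **State-dependent kernels.** Marini [1, Theorem 4.3] proves existence, and shows that accumulation points of the algorithm below generate Bass martingales. The assumptions are that $\mu,\nu\in\mathcal P_\infty$, that $\operatorname{supp}\mu\subset\operatorname{int}\operatorname{co}\operatorname{supp}\nu$, and that $x\mapsto q_x$ is $\mathcal W_1$-continuous with mean $x$. Related work of Beiglböck, Hasenbichler and Pammer, described in [1], treats one-dimensional marginals.
- **Gaussian reference.** Existence in $\mathcal P_2$ is due to Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [2]. Hasenbichler, Joseph, Loeper, Obłój and Pammer [3] prove existence and subsequential convergence in $\mathcal P_p$ for $p>1$.
- **A fixed reference $q$.** This setting was introduced by Tschiderer [4]. Existence in every dimension for $\mu,\nu,q\in\mathcal P_2$ is proved in [5, §17], which also treats atomic $q$ through subgradients. For $d=1$, Acciaio and Marini [6] need only $\mu,\nu\in\mathcal P_1$ and no moment of $q$.
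- **Rates.** To my knowledge, rates are known only for $d=1$. See [6, 7] and [1, §5], and [8] for a related gradient flow.

### Existence

Translating each $q_x$ by a Borel function of $x$ only changes $a$. We therefore centre $q_x$ whenever it has a mean. With $Y\sim\nu$ and $Q$ denoting quantile functions, our hypothesis is
$$E[Z\mid X]=0,\qquad \int_0^1Q_{|Y|}(t)\,Q_{|Z|}(t)\,dt<\infty. \tag{M}$$

By Hölder's inequality, (M) holds after centring if $\nu\in\mathcal P_p$ and $Z\in L^{p'}$ for some $1\le p\le\infty$. For the standard Gaussian it holds if $E\,|Y|\sqrt{\log(2+|Y|)}<\infty$, because $yz\le2y\sqrt{\log(2+y)}+ze^{z^2/4}$ for $y,z\ge0$.

Let $\Pi$ be the set of laws of triples $(X,Z,Y)$ with $(X,Z)$ as above and $Y\sim\nu$. Let $\mathcal M\subset\Pi$ consist of those with $E[Y\mid X]=X$, and put
$$V=\sup_{P\in\mathcal M}E_P[Z\cdot Y].$$
Gluing optimal couplings shows that this is the problem $\sup_\pi\int\operatorname{MCov}(\pi_x,q_x)\,\mu(dx)$ of [1].

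**Theorem A.** *Let $(\mu,\nu)$ be irreducible and assume (M). Then $V$ is finite and has a unique maximiser $\bar P$. It is the law of $(X,Z,\bar Y)$, where $\bar Y=\nabla\bar\psi^*(\bar a(X)+Z)$ for a Bass pair $(\bar a,\bar\psi)$.*

In contrast with the one-dimensional theorem of [6], integrability is needed when $d\ge2$, even for a constant kernel.

**Theorem B.** *Let $d\ge2$ and $q_x\equiv q$.*

1. *Let $1\le p\le\infty$ and suppose $\sup_{t>0}t\,q(|z|>t)^{1/p'}=\infty$. For $p=1$ this means that $q$ has unbounded support. Then some irreducible pair in $\mathcal P_p$ admits no $q$-Bass martingale.*
2. *Let $q$ be standard Gaussian, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{t\to\infty}\Phi(t)/(t\sqrt{\log t})=0$. Then some irreducible pair in $\mathcal P_1$ with $\int\Phi(|y|)\,d\nu<\infty$ admits no Bass martingale.*

For $d\ge2$, Theorems A and B give three exact criteria.

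- Existence holds for all irreducible pairs in $\mathcal P_p$ and all kernels with $Z\in L^r$, where $p,r\in[1,\infty]$, **if and only if** $1/p+1/r\le1$.
- A given $q$ works for all irreducible pairs in $\mathcal P_1$ **if and only if** it has bounded support.
- For irreducible pairs in $\mathcal P_1$, the condition $\int\Phi(|y|)\,d\nu<\infty$ guarantees a Gaussian Bass martingale **if and only if** $\liminf_{t\to\infty}\Phi(t)/(t\sqrt{\log t})>0$.

### The algorithm

As in [1], assume here that $I=\operatorname{int}\operatorname{co}\operatorname{supp}\nu$ is nonempty. A *potential* is an l.s.c. convex function that is finite on $I$ and equals $+\infty$ outside $\operatorname{cl}I$. Put
$$g_\psi(x,b)=\int\psi^*(b+z)\,q_x(dz)-b\cdot x,\qquad \mathcal E(\psi)=\int\psi\,d\nu+\int\inf_b g_\psi(x,b)\,\mu(dx).$$
Thus $\mathcal E$ is the dual objective of [1].

Start from a proper l.s.c. convex $\psi_0\in L^1(\nu)$ with $\mathcal E(\psi_0)<\infty$. Under (M), this includes the starting points allowed in [1, Theorem 4.3]. For $k\ge1$:

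1. choose a Borel map $a_k(x)\in\arg\min g_{\psi_{k-1}}(x,\cdot)$;
2. choose a potential $\psi_k$ such that $Y_k:=\nabla\psi_k^*(a_k(X)+Z)\sim\nu$.

We use the following condition.

**(T)** Either $\nu\in\mathcal P_\infty$, or there is $p\in[1,\infty)$ such that $\nu\in\mathcal P_p$ and, for $\mu$-a.e. $x$,
$$f_x>0\qquad\text{and}\qquad \|f_x(\cdot-h)/f_x-1\|_{L^{p'}(q_x)}\to0\quad\text{as }h\to0.$$

No uniformity in $x$ is required. For $p>1$, Gaussian kernels with any nondegenerate covariances $\Sigma(x)$ qualify.

**Theorem C.** *Let $(\mu,\nu)$ be irreducible and assume (M) and (T).*

1. *The algorithm is well defined, and $E[Y_k\mid X]\to X$ in $L^1$.*
2. *After the affine normalisation of Section 2, $(\psi_k)$ is relatively compact for locally uniform convergence on $I$. Every limit potential $\psi$ belongs to a Bass pair $(a,\psi)$, and $Y_k\to\nabla\psi^*(a(X)+Z)$ in $L^1$ along the corresponding subsequence.*
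3. *If $\operatorname{supp}\mu$ is a compact subset of $I$, the whole sequence $Y_k$ converges to $\bar Y$ in $L^1$.*

**Theorem D.** *Let $(\mu,\nu)$ be irreducible, with $\nu\in\mathcal P_\infty$ and $\operatorname{supp}\mu\subset I$. Suppose that the $q_x$ are centred, that $\sup_x\int|z|\,q_x(dz)<\infty$, and that $\|f_x(\cdot-h)-f_x\|_{L^1}\le L|h|$ for all $x,h$. Then, for $k\ge2$,*
$$\mathcal E(\psi_k)-V+\big(E|Y_k-\bar Y|\big)^2\le C/k .$$
*If also $\inf_x\inf_{|z|\le R}f_x(z)>0$ for every $R$, then there is $\theta<1$ such that*
$$\mathcal E(\psi_k)-V+\big(E|Y_k-\bar Y|\big)^2+\operatorname{Var}\big(a_k(X)-\bar a(X)\big)\le C\theta^k .$$

Here $\mathcal E(\psi_k)\ge V$, and $\operatorname{Var}$ is the trace of the covariance. Theorem D requires no densities for $\mu$ or $\nu$. For $d\ge2$ it appears to be new even for the Gaussian algorithm of [3].

Two questions are not settled here. For $p>1$, Theorems A and B do not decide the case of an individual $q$ in weak $L^{p'}$ but not in $L^{p'}$. Also, we do not claim that the limits in Theorem C(2) are always optimal. Without the support condition of C(3), non-optimal Bass martingales exist [9].

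## 2. Preliminaries

In Sections 2–5 we assume irreducibility and (M). In particular $E|Z|<\infty$. Translate so that $\nu$ has mean $0$.

In Theorem A we may assume $I\neq\emptyset$. Otherwise, work in the linear span of $\operatorname{supp}\nu$ with the orthogonal projection of $Z$, and extend $\psi$ by $+\infty$. Thus $0\in I$.

Define the Fenchel gap
$$D_{a,\psi}=\psi(Y)+\psi^*(a(X)+Z)-(a(X)+Z)\cdot Y\ \ge0 .$$
It is unchanged if we subtract an affine function from $\psi$ and its slope from $a$. We can therefore *normalise* a pair so that $\psi\ge0=\psi(0)$. Then also $\psi^*\ge0=\psi^*(0)$.

For $P\in\mathcal M$, write $\pi_x$ for the law of $Y$ given $X=x$. For $\mu$-a.e. $x$,
$$E_P[D_{a,\psi}\mid X=x]=\int\psi\,d\pi_x+g_\psi(x,a(x))-E_P[Z\cdot Y\mid X=x]. \tag{1}$$
Since $q_x$ is centred, Fenchel's inequality gives $g_\psi(x,b)\ge b\cdot(y-x)-\psi(y)$ for all $y$. Hence, for any closed ball $B(x,r)\subset I$,
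$$g_\psi(x,b)\ge-\psi(x),\qquad g_\psi(x,b)\ge r|b|-\max_{B(x,r)}\psi . \tag{2}$$

The next two lemmas adapt compactness arguments from [2, 3].

**Lemma 1.** *There is a martingale coupling $\hat\pi$ with $\operatorname{supp}\hat\pi_x=\operatorname{supp}\nu$ for $\mu$-a.e. $x$. In particular, $\mu(I)=1$.*

*Proof.* Fix a Borel set $B$ with $\nu(B)>0$. Countable mixtures of martingale couplings are martingale couplings, so $\mu\{x:\pi_x(B)>0\}$ attains its supremum over $\pi$. By irreducibility this supremum is $1$. Mix these maximisers as $B$ runs through the members of a countable base that have positive $\nu$-measure.

The last assertion holds because a barycentre lies in the relative interior of the convex hull of the support. ∎

Let $\hat P=\mu(dx)q_x(dz)\hat\pi_x(dy)\in\mathcal M$. Note that $E_{\hat P}[Z\cdot Y\mid X]=0$.

**Lemma 2.** *Let $\psi_n$ be normalised potentials and $a_n$ Borel maps with $\sup_nE_{\hat P}D_{a_n,\psi_n}<\infty$. Then $(\psi_n)$ is locally uniformly bounded on $I$, and $(a_n(X))$ is tight. Every subsequence has a further subsequence converging locally uniformly on $I$ to a normalised potential $\psi$. Along any such subsequence,*
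$$(w_n,y_n)\to(w,y),\quad \psi_n(y_n)+\psi_n^*(w_n)-w_n\cdot y_n\to0\quad\Longrightarrow\quad y\in\partial\psi^*(w). \tag{3}$$

*Proof.* By (1) and (2), the nonnegative functions $J_n(x)=\int\psi_n\,d\hat\pi_x-\psi_n(x)$ are bounded in $L^1(\mu)$. Given a subsequence, Fatou's lemma provides a further subsequence and a point $x\in I$ such that $J_n(x)$ is bounded and $\hat\pi_x$ has mean $x$ and support $\operatorname{supp}\nu$.

Subtract from $\psi_n$ a supporting affine function $\ell_n$ at $x$. This gives $\phi_n\ge0$ with $\int\phi_n\,d\hat\pi_x=J_n(x)$.

Any $y\in I$ is interior to the convex hull of finitely many points of $\operatorname{supp}\nu$. For small $\varepsilon$, this hull still contains $B(y,\varepsilon)$ after each point is moved by at most $\varepsilon$. The $\varepsilon$-ball around each of these points has positive $\hat\pi_x$-mass, so it contains a point at which $\phi_n\le C$, with $C$ independent of $n$. By convexity, $\phi_n\le C$ on $B(y,\varepsilon)$.

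The function $-\ell_n$ supports $\phi_n$ at $0$, so its coefficients are bounded too. Thus every subsequence of $(\psi_n)$ has a locally bounded subsequence, and the whole sequence is locally bounded.

For any $P\in\mathcal M$ and $B(x,r)\subset I$, (1) and (2) give
$$r|a_n(x)|\le\sup_m\max_{B(x,r)}\psi_m+E_P[D_{a_n,\psi_n}\mid X=x]+E_P[Z\cdot Y\mid X=x]. \tag{4}$$
Taking $P=\hat P$ proves tightness.

Locally bounded sequences of convex functions have locally uniformly convergent subsequences. Extend such a limit to a potential $\psi$ by l.s.c. closure. Then $\psi_n\to\psi$ off $\partial I$, hence on a dense set. By [12, Theorems 7.17 and 11.34], $\psi_n$ epi-converges to $\psi$ and $\psi_n^*$ epi-converges to $\psi^*$. The two lower-limit inequalities of epi-convergence give (3). ∎

The following lemma uses neither (M) nor irreducibility. It shows that allowing a random starting point, as in the Brownian definition of Bass martingales, gives nothing more.

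**Lemma 3.** *Let $A$ and $Z$ be conditionally independent given $X$. Suppose that $Y=\nabla\psi^*(A+Z)\sim\nu$ and $E[Y\mid X,A]=X$. Then $Y=\nabla\psi^*(a(X)+Z)$ a.s. for some Borel map $a$. This function of $(X,Z)$ is a.s. determined by $\psi$.*

*Proof.* Call $b$ *good for $x$* if $\nabla\psi^*(b+\cdot)$ is defined $q_x$-a.e. and is $q_x$-integrable with mean $x$. Almost surely $A$ is good for $X$. Measurable selection gives a Borel map $a$ with $a(x)$ good for $\mu$-a.e. $x$.

If $b,b'$ are both good for $x$, then
$$(b-b')\cdot\big(\nabla\psi^*(b+z)-\nabla\psi^*(b'+z)\big)$$
has $q_x$-mean zero. It is the sum of the Fenchel gaps of the pairs $(b+z,\nabla\psi^*(b'+z))$ and $(b'+z,\nabla\psi^*(b+z))$. Both gaps therefore vanish $q_x$-a.e., and the two gradients agree. ∎

## 3. Proof of Theorem A

The set $\Pi$ is convex and weakly compact. By the Hardy–Littlewood inequality, for $P\in\Pi$ and any event $G$,
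$$E_P[|Y||Z|\mathbf 1_G]\le\int_{1-P(G)}^1Q_{|Y|}Q_{|Z|}\,dt .$$
So $|Y||Z|$ is uniformly integrable over $\Pi$. For bounded Borel $a$, put
$$\mathcal L(a,P)=E_P[Z\cdot Y+a(X)\cdot(Y-X)],\qquad U(a)=\sup_{P\in\Pi}\mathcal L(a,P).$$
The functional $U$ is a version of the lifted Bass functional of [8, 10].

For $a\in C_b$, the map $\mathcal L(a,\cdot)$ is affine and weakly continuous. Its infimum over $a\in C_b$ is upper semicontinuous, equals $E_P[Z\cdot Y]$ on $\mathcal M$, and equals $-\infty$ elsewhere. Thus $V$ is finite and attained. Sion's minimax theorem gives
$$V=\inf_{a\in C_b}U(a).$$

For any Borel $a$, the variable $W=a(X)+Z$ has a density. McCann's theorem [11], which needs no moments, gives a convex $\varphi$ with $Y_a:=\nabla\varphi(W)\sim\nu$. Let $\psi$ equal $\varphi^*$ on $\operatorname{cl}I$ and $+\infty$ elsewhere. It is finite $\nu$-a.e., hence on $I$. So $\psi$ is a potential, and $Y_a=\nabla\psi^*(W)$ a.s.

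Suppose $a$ is bounded and $\psi$ is any potential with $Y_a=\nabla\psi^*(W)\sim\nu$. Then $\psi(Y_a)+\psi^*(W)=W\cdot Y_a$ is integrable. Both summands have integrable affine minorants, so both are integrable. Let $P_a$ be the law of $(X,Z,Y_a)$. For all $P\in\Pi$,
$$0\le E_PD_{a,\psi}=\mathcal L(a,P_a)-\mathcal L(a,P).$$
Consequently
$$U(a)=\mathcal L(a,P_a),\qquad E_PD_{a,\psi}=U(a)-E_P[Z\cdot Y]\quad\text{for }P\in\mathcal M. \tag{5}$$

Choose $a_n\in C_b$ with $U(a_n)\to V$, take corresponding potentials $\psi_n$, and normalise the pairs. By (5), Lemma 2 applies, and we may assume $\psi_n\to\bar\psi$.

Let $P$ be any maximiser. By (5), $E_PD_{a_n,\psi_n}\to0$. Pass to a subsequence along which both $D_{a_n,\psi_n}$ and $E_P[D_{a_n,\psi_n}\mid X]$ tend to $0$ a.s. By (4), the sequence $a_n(x)$ is bounded for $\mu$-a.e. $x$. Let $\bar a(x)$ be its lexicographically smallest cluster point, which is a Borel function of $x$.

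Apply (3) along an $x$-dependent subsequence on which $a_n(x)\to\bar a(x)$. This gives
$$Y\in\partial\bar\psi^*(\bar a(X)+Z)\qquad P\text{-a.s.}$$
A convex function is differentiable at Lebesgue-a.e. point of its domain, and $\bar W=\bar a(X)+Z$ has a density. Hence $Y=\nabla\bar\psi^*(\bar W)$ a.s., and $(\bar a,\bar\psi)$ is a Bass pair.

Moreover $0\le\bar\psi^*(\bar W)\le\bar W\cdot Y$, which is integrable given $X$. This verifies the integrability requirement of [1]. The same bound applies to every normalised Bass pair.

Finally, we have shown that $Y$ is a function of $(X,Z)$ under every maximiser. The average of two maximisers is a maximiser, so the two coincide. ∎

## 4. Proof of Theorem C

Write $W_k=a_k(X)+Z$, $v_k=\psi_k^*$ and $g_k=g_{\psi_k}$. Let $P_k$ be the law of $(X,Z,Y_k)$. Put
$$\beta_k(x)=E[Y_k\mid X=x]-x,\qquad \Delta_k(x)=g_k(x,a_k(x))-\inf_b g_k(x,b).$$

**Step 1: descent.** We do not know that $\psi_k\in L^1(\nu)$, so we track the Fenchel gap instead of $\mathcal E$. We show by induction that the iterates exist and that, for every $P\in\mathcal M$,
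$$E_PD_{a_{k+1},\psi_k}+E\Delta_k(X)=E_PD_{a_k,\psi_k}\le E_PD_{a_k,\psi_{k-1}}<\infty. \tag{6}$$

For $\psi$ finite on $I$, the function $g_\psi$ is jointly Borel. It is l.s.c. in $b$ by Fatou's lemma and coercive in $b$ by (2). So a Borel minimiser exists $\mu$-a.e. whenever the infimum is a.e. finite. This gives $a_1$, and (1) yields
$$E_PD_{a_1,\psi_0}=\mathcal E(\psi_0)-E_P[Z\cdot Y]<\infty.$$

Suppose $E_PD_{a_k,\psi_{k-1}}<\infty$. The potential $\psi_k$ exists by Section 3. The variables
$$\xi=(\psi_k-\psi_{k-1})(Y),\qquad \eta=(v_k-v_{k-1})(W_k)$$
are a.s. finite, and $H:=\xi+\eta=D_{a_k,\psi_k}-D_{a_k,\psi_{k-1}}$. Under $P_k$ we have $H\le0$. Under $P$, the negative part of $H$ is integrable.

We use a truncation as in [13]. Let $H_n$ be the sum of $\xi$ and $\eta$, each clipped to $[-n,n]$. Then $H_n$ lies between $0$ and $H$, and $H_n\to H$. Since $P$ and $P_k$ have the same $Y$-marginal and the same $(X,Z)$-marginal,
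$$E_PH_n=E_{P_k}H_n\le0.$$
Fatou's lemma gives $E_PH\le0$, which is the inequality in (6). By (1), $g_k(x,a_k(x))$ is then a.e. finite. So $a_{k+1}$ exists, and (1) gives the equality in (6).

In particular, $\sum_kE\Delta_k(X)<\infty$, and Lemma 2 applies to the normalised pairs $(a_k,\psi_k)$.

**Step 2: the drift vanishes.** Under (T), $v_k$ is finite everywhere. Indeed, it is Lipschitz if $\nu\in\mathcal P_\infty$, and otherwise $W_k$ has a positive density.

If $\nu\in\mathcal P_\infty$, put
$$N_k(x)=\rho:=\max_{\operatorname{cl}I}|y|,\qquad \omega_x(r)=\sup_{|h|\le r}\|f_x(\cdot-h)-f_x\|_{L^1}.$$
Otherwise put
$$N_k(x)=E[|Y_k|^p\mid X=x]^{1/p},\qquad \omega_x(r)=\sup_{|h|\le r}\|f_x(\cdot-h)/f_x-1\|_{L^{p'}(q_x)}.$$
In both cases $(N_k)$ is bounded in $L^1(\mu)$, and $\omega_x(r)\to0$ as $r\downarrow0$ for a.e. $x$.

A change of variables and Hölder's inequality give
$$\big|E[\nabla v_k(W_k+h)-Y_k\mid X=x]\big|\le N_k(x)\,\omega_x(|h|). \tag{7}$$
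By convexity, $v_k(W_k+h)-v_k(W_k)\le h\cdot\nabla v_k(W_k+h)$. Therefore
$$-\Delta_k(x)\le g_k(x,a_k(x)+h)-g_k(x,a_k(x))\le h\cdot\beta_k(x)+|h|N_k(x)\omega_x(|h|).$$
Choosing $h$ of length $r$ opposite to $\beta_k(x)$ gives
$$|\beta_k(x)|\le\Delta_k(x)/r+N_k(x)\,\omega_x(r)\qquad(r>0). \tag{8}$$

Let $k\to\infty$ and then $r\downarrow0$. This shows that $\beta_k(X)\to0$ in probability. Since $Y_k\sim\nu$, the variables $\beta_k(X)$ are uniformly integrable, and part 1 follows.

**Step 3: limits.** Suppose the normalised $\psi_k$ converge to $\psi$ along a subsequence. By Lemma 2, along a further subsequence $(X,Z,a_k(X),Y_k)$ converges in law to some $(X,Z,A,Y)$. Skorokhod representation and (3) give $Y\in\partial\psi^*(A+Z)$ a.s.

For bounded continuous $\varphi$ and $\chi$,
$$E[\varphi(X,a_k(X))(Y_k-X)]\to0,\qquad E\Big[\varphi(X,a_k(X))\Big(\chi(Z)-\int\chi\,dq_X\Big)\Big]=0.$$
Both relations pass to the limit. For the first, use uniform integrability. For the second, approximate $x\mapsto\int\chi\,dq_x$ in $L^1(\mu)$ by bounded continuous functions.

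Thus $E[Y\mid X,A]=X$, and $A$ and $Z$ are conditionally independent given $X$. In particular $A+Z$ has a density, so $Y=\nabla\psi^*(A+Z)$. Lemma 3 gives a Bass pair $(a,\psi)$ and shows that $Y=F(X,Z)$, with $F$ determined by $\psi$.

Hence $(X,Z,Y_k)\to(X,Z,F(X,Z))$ in law along the original subsequence. The law of $(X,Z)$ is fixed, so approximating $F$ in measure by continuous maps gives $Y_k\to F(X,Z)$ in probability. Uniform integrability gives convergence in $L^1$. This proves part 2.

**Step 4: the whole sequence.** Let $\operatorname{supp}\mu$ be a compact subset of $I$. Let $P'\in\mathcal M$ be the law associated with a limit pair $(a,\psi)$. By (1),
$$\int\psi\,d\pi'_x+g_\psi(x,a(x))=E_{P'}[Z\cdot Y\mid X=x].$$
The first term on the left is nonnegative. The second is bounded below by (2), since $\psi$ is bounded on $\operatorname{supp}\mu$. So both are $\mu$-integrable.

Integrating (1) under $\bar P$ now gives
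$$0\le E_{\bar P}D_{a,\psi}=E_{P'}[Z\cdot Y]-V.$$
By uniqueness, $P'=\bar P$. Every subsequential limit of $Y_k$ is therefore $\bar Y$. ∎

**Remark.** Condition (T) cannot simply be dropped. Take $d=1$, $q$ uniform on $[-1,1]$, $\mu=N(0,\frac12)$ and $\nu=N(0,1)$. Let $\nabla\psi_0^*$ push $q$ to $\nu$. Then $\psi_0^*=+\infty$ outside $[-1,1]$. This forces $a_k\equiv0$ and $E[Y_k\mid X]=0$ for all $k$, although Theorem A applies.

## 5. Proof of Theorem D

Conditions (M) and (T) hold. Normalise the pairs $(a_k,\psi_k)$, and put
$$e_k=E_{\bar P}D_{a_k,\psi_k},\qquad h_k=a_k-\bar a .$$

**Step 1: uniform bounds.** Choose $r>0$ so that the closed $r$-neighbourhood of $\operatorname{supp}\mu\cup\{0\}$ lies in $I$. By Lemma 2, all $\psi_k$ with $k\ge1$ are bounded by some constant $K$ on this neighbourhood. Each $v_k$ is $\rho$-Lipschitz, and
$$r|w|-K\le v_k(w)\le\rho|w| . \tag{9}$$

So $g_k(x,0)$ is uniformly bounded, and by (2) so are the minimisers of $g_k(x,\cdot)$. The maps $a_{k+1}$ therefore have uniformly bounded oscillation, a property unaffected by normalisation. Together with tightness, this gives $|a_k|\le A$ $\mu$-a.e. for all $k\ge2$ and some constant $A$.

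By the martingale property and convexity, $\bar a(x)$ minimises $g_{\bar\psi}(x,\cdot)$. So we may also assume $|\bar a|\le A$.

For $k\ge2$ we now have $\psi_k\in L^1(\nu)$. By (1), (5) and (6),
$$e_k=U(a_k)-V,\qquad U(\bar a)=V,\qquad 0\le\mathcal E(\psi_k)-V\le e_k .$$

**Step 2: the rate $1/k$.** This follows the usual pattern for alternating minimisation [14]. By (5),
$$V=U(\bar a)\ge\mathcal L(\bar a,P_k)=U(a_k)-E[h_k(X)\cdot\beta_k(X)].$$
Since $E\beta_k(X)=0$, Cauchy–Schwarz gives $e_k^2\le\operatorname{Var}(h_k(X))\,E|\beta_k(X)|^2$.

In (8) we have $N_k=\rho$ and $\omega_x(s)\le Ls$. Optimising the radius gives $|\beta_k|^2\le4\rho L\,\Delta_k$. With (6),
$$e_k^2\le4\rho L\,\operatorname{Var}(h_k(X))\,(e_k-e_{k+1}). \tag{10}$$
The variance is at most $4A^2$. So $1/e_{k+1}-1/e_k$ is bounded below by a positive constant as long as $e_{k+1}>0$. Hence $e_k\le C/k$.

**Step 3: the error in $Y_k$.** Evaluate $D_k=D_{a_k,\psi_k}$ at $Y=\bar Y$. For a unit vector $u$ and $s>0$, Fenchel's inequality at $W_k+su$ and convexity give
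$$u\cdot(\bar Y-Y_k)\le D_k/s+u\cdot\big(\nabla v_k(W_k+su)-\nabla v_k(W_k)\big).$$
The right side is nonnegative, and by (7) its expectation is at most $e_k/s+\rho Ls$. Optimise over $s$ and sum over the signed coordinate vectors to get
$$E|Y_k-\bar Y|\le4d\sqrt{\rho L\,e_k}.$$
This proves the first assertion.

**Step 4: quadratic growth.** Assume the lower bound on the densities. We show that $\operatorname{Var}(h_k(X))\le Ce_k$.

Let $T=2(K+\rho)/r$, let $B$ be the centred ball of radius $T+2A+2$, and put
$$\Theta_k(b)=\int_Bv_k(w+b)\,dw .$$
Fix a unit vector $u$ and a vector $\xi\perp u$ with $|\xi|\le1$. By (9), the convex function $t\mapsto v_k(\xi+tu)$ has slope at least $r/2$ for $t>T$, and at most $-r/2$ for $t<-T$.

Integrating over $\xi$, the nonnegative measure $\partial_u^2v_k$ gives mass at least $c_1$ to $B(0,T+1)$, where $c_1>0$ depends only on $r$ and $d$. For $|b|\le2A+1$, the ball $B+b$ contains $B(0,T+1)$. Hence, in the sense of distributions,
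$$\partial_u^2\Theta_k(b)=(\partial_u^2v_k)(B+b)\ge c_1\qquad\text{for }|b|<2A+1 .$$
So $\Theta_k$ is $c_1$-strongly convex on $B(0,2A)$.

The law of $(X,\bar a(X)+Z)$ dominates $c_2\,\mu(dx)\mathbf 1_B(w)\,dw$ for some $c_2>0$. Put $y(w)=\nabla\bar\psi^*(w)$. Since the Fenchel gap is nonnegative,
$$\begin{aligned}
e_k&\ge c_2\int_B\int\big[\psi_k(y(w))+v_k(w+h_k(x))-(w+h_k(x))\cdot y(w)\big]\,\mu(dx)\,dw\\
&\ge c_2\big(E\,\Theta_k(h_k(X))-\Theta_k(Eh_k(X))\big)\\
&\ge\tfrac12c_1c_2\operatorname{Var}(h_k(X)).
\end{aligned}$$
The second line uses Fenchel's inequality at $w+Eh_k(X)$.

Inserting this in (10) gives $e_{k+1}\le\theta e_k$ for some $\theta<1$. Together with Steps 1 and 3, this proves the second assertion. ∎

## 6. Proof of Theorem B

This section is independent of the preceding ones. Put $s(t)=q(|z_1|>t)$.

**Proposition 4.** *Let $m_0\ge m_1\ge\dots>0$, $1\le R_0\le R_1\le\dots$ and $t_j\to\infty$ satisfy $s(t_j)>0$ and*
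$$\sum_jm_jR_j<\infty,\qquad \sum_j\frac{m_j}{s(t_j)}<\infty,\qquad m_jR_jt_j\to\infty. \tag{11}$$
*Then there is an irreducible pair in $\mathcal P_1$ that admits no $q$-Bass martingale and satisfies*
$$\int\Phi(|y|)\,d\nu\le C\sum_jm_j\Phi(2R_j)$$
*for every nondecreasing $\Phi\ge0$.*

*Deduction of Theorem B.* For part 1, permute the coordinates so that we can choose $t_j\uparrow\infty$ with $s_j:=s(t_j)>0$ and $t_js_j^{1/p'}\ge4^j$. Take
$$m_j=2^{-j}s_j,\qquad R_j=s_j^{-1/p}.$$
Then (11) holds. If $p<\infty$, then $m_jR_j^p=2^{-j}$. If $p=\infty$, then $R_j=1$. In either case $\nu\in\mathcal P_p$, and $\mu\in\mathcal P_p$ by Jensen's inequality.

For part 2, replace $\Phi(t)$ by $\Phi(t)+t$. Choose $R_j\uparrow\infty$ with $\Phi(2R_j)\le4^{-j}R_j\sqrt{\log R_j}$. Take
$$t_j=\sqrt{\log R_j},\qquad m_j=2^{-j}/\Phi(2R_j).$$
If $R_0$ is large, then $s(t_j)\ge1/R_j$. So $m_j/s(t_j)\le m_jR_j\le2^{-j}$ and $m_jR_jt_j\ge2^j$, while $\sum_j m_j\Phi(2R_j)<\infty$. ∎

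To prove Proposition 4, we build a chain of triangles in which every martingale coupling must use certain segments. These segments bound the convexity of any Bass potential along the chain. The bound turns out to be too small to accommodate the tails of $q$. The chain is in the spirit of staircase laminates [15]. A different planar chain is used in [9] to construct non-optimal Bass martingales.

### Step 1: the marginals

Work in the plane of the first two coordinates. Put

- $u_n=m_j$ for $4j\le n\le4j+3$;
- $r_n=R_j$ for $4j+2\le n\le4j+5$, and $r_0=r_1=R_0$.

For $n\ge0$, define
$$b_n=\big((-1)^{n+1}r_n,\ 1-2^{-\lfloor n/2\rfloor}\big),\qquad \zeta_n=\frac1{u_n+u_{n+1}},\qquad c_n=\zeta_n(u_nb_n+u_{n+1}b_{n+1}).$$
These points are distinct and will be the atoms of $\nu$. Order them as $b_0<c_0<b_1<c_1<\cdots$.

*Edge $n$* is the segment $[b_n,b_{n+1}]$. Even edges are horizontal. Each odd edge is a diagonal of the trapezoid spanned by the two neighbouring even edges. For $n\ge1$, put
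$$T_n=\{b_{n-1},c_{n-1},b_n,c_n,b_{n+1}\}.$$
The convex hulls of the $T_n$ are triangles with disjoint interiors. If $4j\le n-1\le4j+3$, then $u_{n-1}=m_j$ and $T_n\subset B(0,2R_j)$.

We describe couplings as arrays whose columns are indexed by the atoms. There is a row $S_n$ of *level* $n$ for each $n\ge1$, and a row $G_j$ of level $4j+3$ for each $j\ge0$. Write $l(i)$ for the level of row $i$. Define $\pi^0$ by
$$\pi^0(S_n,c_{n-1})=\pi^0(S_n,b_{n+1})=u_{n-1},\qquad \pi^0(G_j,c_{4j+2})=\frac{6m_j}{s(t_j)},$$
with all other entries zero. The barycentre of row $S_n$ is interior to triangle $n$, and that of $G_j$ is $c_{4j+2}$. These barycentres are distinct, and each is isolated among them.

Add an array $\delta$ with all entries strictly positive. "For small $\delta$" will mean "whenever $\delta$ lies entrywise below a suitable strictly positive array". For small $\delta$:

- columns $b_n$ and $c_n$ of $\delta$ each have sum at most $u_n/4$;
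- row $S_n$ of $\delta$ has sum at most $u_{n-1}$;
- the row barycentres $x_i$ of $\pi^0+\delta$ are distinct.

Let $\mu$ put the row sums of $\pi^0+\delta$ at the points $x_i$. Let $\nu$ be given by the column sums. Divide both by the total mass, which is finite by (11).

Since $|c_{4j+2}|\le1$, the stated moment bound holds, and $\mu,\nu\in\mathcal P_1$. The pair is irreducible because $\pi^0+\delta$ gives a martingale coupling charging every pair of atoms.

Call a nonnegative array $\pi$ *admissible* if it has the same row sums, row barycentres and column sums as $\pi^0+\delta$. Up to the normalising constant, these are exactly the martingale couplings of $\mu$ and $\nu$.

Suppose $\kappa(i,y)=h(y)-h_i(y)$, where $h$ has at most linear growth and the $h_i$ come from a finite family of affine functions. Then $\sum\pi\kappa$ converges absolutely and depends only on the row and column data. If $\kappa$ also vanishes on the support of $\pi^0$, then
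$$\sum\pi\kappa=\sum\delta\kappa\qquad\text{for every admissible }\pi. \tag{12}$$

### Step 2: each row stays almost entirely in its triangle

Call a pair $(i,y)$ *stray* if $y\notin T_{l(i)}$.

**Lemma 5.** *Fix a finite function $\Gamma(i,y)\ge0$ and $\varepsilon>0$. For small $\delta$, every admissible $\pi$ satisfies $\sum_{\rm stray}\pi\Gamma\le\varepsilon$.*

*Proof.* Let $\mathcal C_n$ be the set of pairs that *cross edge $n$*. This means that either $l(i)\le n$ and $y>b_{n+1}$, or $l(i)>n$ and $y<b_n$. Note that $\mathcal C_0$ is empty.

A pair is stray exactly when it crosses some edge. Each pair crosses finitely many edges, and each $n$ is the largest crossed edge for only finitely many pairs. It therefore suffices to arrange $\pi(\mathcal C_n)\le\eta_n$ for all $n$, for an arbitrary prescribed sequence $\eta_n>0$.

Let $\ell_n$ be an affine function that vanishes on edge $n$ and is positive at $b_{n+2}$. Put
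$$\kappa_n(i,y)=\ell_n(y)\big(\mathbf 1_{y>b_{n+1}}-\mathbf 1_{l(i)>n}\big).$$
This vanishes outside $\mathcal C_n$, so (12) applies. Since each pair lies in finitely many $\mathcal C_n$, we can make all the numbers $\varepsilon_n:=\sum\delta|\kappa_n|$ smaller than any prescribed positive sequence.

For even $n$, the edge is horizontal, so $\kappa_n\ge\theta_n$ on $\mathcal C_n$ for some constant $\theta_n>0$. Hence $\pi(\mathcal C_n)\le\varepsilon_n/\theta_n$.

For odd $n$, the line through edge $n$ strictly separates $b_{n-1},c_{n-1}$ from $c_{n+1},b_{n+2}$. So $\kappa_n\ge\theta_n>0$ on those pairs of $\mathcal C_n$ that lie in these four columns. Every other pair in $\mathcal C_n$ belongs to $\mathcal C_{n-1}\cup\mathcal C_{n+1}$. Thus
$$\theta_n\pi(\mathcal C_n)\le\varepsilon_n+\sum_{\mathcal C_{n-1}\cup\,\mathcal C_{n+1}}\pi(i,y)\big(\theta_n+|\ell_n(y)|\big).$$
By Step 1, the column sums are dominated by a finite measure with finite first moment that does not depend on $\delta$. So the last sum tends to $0$ with $\pi(\mathcal C_{n-1})+\pi(\mathcal C_{n+1})$, uniformly in $\delta$ and $\pi$.

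The required bounds therefore impose at most three positive upper bounds on each $\varepsilon_n$. All of them hold for small $\delta$. ∎

### Step 3: transitions forced on every martingale coupling

Let $\alpha_n$ and $\alpha_n'$ be the barycentric coordinates of triangle $n$ associated with $b_n$ and $b_{n+1}$. Put $A_n=\alpha_n/u_n$. The affine functions $A_n$ and $\alpha_n'$ take these values on $T_n$:

| | $b_{n-1}$ | $c_{n-1}$ | $b_n$ | $c_n$ | $b_{n+1}$ |
|---|---|---|---|---|---|
| $A_n$ | $0$ | $\zeta_{n-1}$ | $1/u_n$ | $\zeta_n$ | $0$ |
| $\alpha_n'$ | $0$ | $0$ | $0$ | $u_{n+1}\zeta_n$ | $1$ |

Take $\varepsilon=1/16$ and
$$\Gamma(i,y)=|A_{l(i)}(y)|+\frac{1+|\alpha'_{l(i)}(y)|}{u_{l(i)}}+\sum_n\zeta_n\mathbf 1_{y=c_n}.$$
Now fix $\delta$ so small that Step 1 and Lemma 5 apply, and also $\sum\delta\Gamma\le\varepsilon$. Let $\pi$ be admissible.

For $N\ge1$, put
$$\kappa^N(i,y)=A_{l(i)}(y)\mathbf 1_{l(i)\le N}-\sum_{n<N}\zeta_n\mathbf 1_{y=c_n}.$$
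Then $|\kappa^N|\le\Gamma$. By the table, $\kappa^N\ge0$ on non-stray pairs. It vanishes when $y$ is $c_{l(i)-1}$ or $b_{l(i)+1}$, hence on the support of $\pi^0$.

By (12), the sum of $\pi\kappa^N$ over non-stray pairs is at most $2\varepsilon$. In particular,
$$\pi(S_N,b_N)/u_N+\zeta_N\,\pi(S_N,c_N)\le2\varepsilon. \tag{13}$$

Row $S_N$ integrates affine functions in the same way under $\pi$ and under $\pi^0+\delta$. Apply this to $A_N$ and to $\alpha_N'$. Using (13), and bounding the stray terms and the $\delta$-terms through $\Gamma$, we get
$$\zeta_{N-1}\pi(S_N,c_{N-1})\ge\zeta_{N-1}u_{N-1}-4\varepsilon,\qquad \pi(S_N,b_{N+1})\ge u_{N-1}-4\varepsilon u_N .$$
The sequence $(u_n)$ is nonincreasing, so $1/\zeta_{N-1}\le2u_{N-1}$, and both entries are at least $u_{N-1}/2$. The row has mass at most $3u_{N-1}$. Hence every martingale coupling satisfies
$$P(Y=c_{N-1}\mid X=x_{S_N})\ge\tfrac16,\qquad P(Y=b_{N+1}\mid X=x_{S_N})\ge\tfrac16. \tag{14}$$

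Next consider row $G_j$. The four columns in $T_{4j+3}\setminus\{c_{4j+2}\}$ each have total mass at most $5m_j/4$. The stray mass of the row is at most $\varepsilon m_j$. So the row puts less than $6m_j$ outside column $c_{4j+2}$, and its total mass is at least $6m_j/s(t_j)$. Therefore
$$P(Y=c_{4j+2}\mid X=x_{G_j})>1-s(t_j). \tag{15}$$

### Step 4: the contradiction

Suppose $(a,\psi)$ is a Bass pair. Then $a(X)+Z\in\partial\psi(Y)$ a.s., so $\psi$ is finite at every atom of $\nu$. Put
$$\lambda_n=u_n\psi(b_n)+u_{n+1}\psi(b_{n+1})-(u_n+u_{n+1})\psi(c_n).$$
These numbers do not change when an affine function is added to $\psi$.

Choose $K$ with $q(|z|>K)<1/6$, and fix $n\ge1$. By (14), there are $w\in\partial\psi(c_{n-1})$ and $w'\in\partial\psi(b_{n+1})$, both within distance $K$ of $a(x_{S_n})$. Let
$$\tilde\psi(y)=\psi(y)-\psi(c_{n-1})-w\cdot(y-c_{n-1})\ge0 .$$
Then $\tilde\psi(c_{n-1})=0$ and $\tilde\psi(b_{n+1})\le(w'-w)\cdot(b_{n+1}-c_{n-1})$. Therefore
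$$\begin{aligned}
\lambda_n-\lambda_{n-1}&=u_{n+1}\tilde\psi(b_{n+1})-u_{n-1}\tilde\psi(b_{n-1})-(u_n+u_{n+1})\tilde\psi(c_n)\\
&\le2Ku_{n+1}|b_{n+1}-c_{n-1}| .
\end{aligned}$$
The last bound is at most $8Km_jR_j$ when $4j\le n-1\le4j+3$. By (11), $\Lambda:=\sup_n\lambda_n$ is finite.

Now take $n=4j+2$. Then $u_n=u_{n+1}=m_j$, and $c_n$ is the midpoint of a horizontal edge of length $2R_j$. Any $w,w'\in\partial\psi(c_n)$ satisfy
$$R_j(w_1-w_1')\le\psi(b_n)+\psi(b_{n+1})-2\psi(c_n)\le\Lambda/m_j .$$
So the set $\Sigma_j=\partial\psi(c_{4j+2})-a(x_{G_j})$ has width at most $\Lambda/(m_jR_j)$ in the first coordinate. By (11), this width is $o(t_j)$.

By (15), $q(\Sigma_j)>1-s(t_j)$. For large $j$, the set $\Sigma_j$ therefore meets $B(0,K)$, and hence lies in $\{|z_1|\le t_j\}$. This gives $q(\Sigma_j)\le1-s(t_j)$, a contradiction. Proposition 4 and Theorem B follow. ∎

## References

1. A. Marini, *$q_x$-Bass martingales: optimality, existence and convergence*, arXiv:2610.20920.
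2. J. Backhoff-Veraguas, M. Beiglböck, W. Schachermayer, B. Tschiderer, *Existence of Bass martingales and the martingale Benamou–Brenier problem in $\mathbb R^d$*, arXiv:2306.11019.
3. M. Hasenbichler, B. Joseph, G. Loeper, J. Obłój, G. Pammer, *The martingale Sinkhorn algorithm*, arXiv:2310.13797.
4. B. Tschiderer, *$q$-Bass martingales*, preprint, 2024.
5. *Vector balancing in convex order*, arXiv:2609.38228.
6. B. Acciaio, A. Marini, *Fixed points for the $q$-Bass martingale: existence, stability, and convergence*, arXiv:2609.07351.
7. B. Acciaio, A. Marini, G. Pammer, *Calibration of the Bass local volatility model*, SIAM J. Financial Math. 16 (2025).
8. J. Backhoff-Veraguas, G. Pammer, W. Schachermayer, *The gradient flow of the Bass functional in martingale optimal transport*, arXiv:2407.18781.
9. M. Beiglböck, M. Hasenbichler, G. Pammer, *Bass martingales need not stretch*, arXiv:2611.06758.
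10. J. Backhoff-Veraguas, W. Schachermayer, B. Tschiderer, *The Bass functional of martingale transport*, arXiv:2309.11181.
11. R. J. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995).
12. R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
13. W. Schachermayer, J. Teichmann, *Characterization of optimal transport plans for the Monge–Kantorovich problem*, Proc. Amer. Math. Soc. 137 (2009).
14. A. Beck, *On the convergence of alternating minimization for convex programming with applications to iteratively reweighted least squares and decomposition schemes*, SIAM J. Optim. 25 (2015).
15. S. Conti, D. Faraco, F. Maggi, *A new approach to counterexamples to $L^1$ estimates*, Arch. Ration. Mech. Anal. 175 (2005).
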